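\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\begin{document}

\title{From Locking to Slipping and Back in the Network Kuramoto Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sets of coupling strengths can support phase locking in the Kuramoto model on a finite network. On a general graph there need not be a single critical coupling: increasing a uniform, attractive coupling can destroy every locked state, stable or unstable. The couplings that admit a locked state form a finite union of closed intervals, one of them unbounded, and we prove that every such set occurs exactly for some unweighted graph. For weighted networks of $N$ oscillators the largest possible number of intervals is $2^{\Theta(N)}$. A network that locks at coupling $\sigma$ has a stable locked state at every coupling above $\sigma/\sin(\pi/N)$, and this factor is optimal for $N=6,10,14,\dots$. Even one low-lying Laplacian mode can produce arbitrarily many alternations between stable locking and stable periodic motion. All results concern the full, untruncated equations.
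\end{abstract}
\maketitle

\section{Introduction}

Oscillators that adjust to one another can settle on a common rhythm without an external pacemaker. This happens in chemical reactions, Josephson arrays and power grids, and Kuramoto's model \cite{Kur84} is the standard setting in which to study it. Strogatz \cite{Stro00} reviews the mean-field theory, and D\"orfler and Bullo \cite{DB14} the theory for finite networks.

On a connected network of $N$ nodes the model is
\begin{equation}
\dot\theta_i=\omega_i-\sigma\sum_j w_{ij}\sin(\theta_i-\theta_j),
\label{model}
\end{equation}
with intrinsic frequencies $\omega_i$, uniform coupling $\sigma>0$ and weights $w_{ij}=w_{ji}\ge0$. For an unweighted graph, $w$ is the adjacency matrix. A state is {\it locked} if all phase differences are constant. When the frequencies are not all equal, locked states are absent at weak coupling and present at strong coupling. It is customary to speak of {\it the} critical coupling between these regimes.

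A single threshold does exist for trees \cite{DCB13} and for the complete graph \cite{VM08,BDP12,GGA26}. For general networks most work has sought necessary or sufficient conditions for locking. Examples are the spectral bounds of Jadbabaie {\it et al.} \cite{Jad04}, the cutset projections of Jafarpour and Bullo \cite{JB19} and the recent edge-wise conditions of Ba\v{c}i\'c {\it et al.} \cite{Bac26}. These conditions leave open the shape of the {\it locking set}
\[
\Lambda=\{\sigma>0:\ \text{Eq.~(\ref{model}) has a locked state}\}.
\]

Two works suggest that this shape can be richer. Kalloniatis \cite{Kal10} expanded Eq.~(\ref{model}) in Laplacian modes and kept the lowest one or two to second order. One mode gave one critical coupling. Two modes gave a pair $\sigma_-<\sigma_+$, between which the truncated equations have no real equilibrium, and he associated this interval with periodic motion. The error of the truncation was not controlled. Ferguson \cite{Fer20} proved that on weighted rings with at least five nodes a stable branch of locked states can be annihilated as $\sigma$ increases. That theorem concerns individual branches, and he conjectured that they generically belong to an S-shaped curve, so that another branch survives. Non-monotone behaviour is also known when other parameters are varied, such as the strength of one link \cite{WT12} or the range of the interaction \cite{RM06}. To our knowledge, $\Lambda$ itself has not been shown to be disconnected for any network.

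Here we classify locking sets completely. They are exactly the sets
\begin{equation}
\Lambda=[\sigma_1,\sigma_2]\cup[\sigma_3,\sigma_4]\cup\dots\cup[\sigma_{2k-1},\infty),
\qquad 0<\sigma_1\le\sigma_2<\sigma_3\le\sigma_4<\dots<\sigma_{2k-1},
\label{form}
\end{equation}
and each occurs for an unweighted graph. We call the $k$ intervals {\it windows}, their endpoints {\it critical couplings} and the intervals between them {\it gaps}. We also show that weighted networks can have exponentially many windows, and no more, and that always $\sigma_{2k-1}/\sigma_1\le1/\sin(\pi/N)$.

The mechanism is interference. A weakly attached oscillator feels the complex sum of its neighbours' phases. Those phases depend on $\sigma$, so the sum can vanish at an intermediate coupling. The same cancellation suppresses the critical current of a superconducting interferometer at half a flux quantum \cite{Jak64}. Here the network's own frequencies supply the phase shift.

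Section~\ref{sec:prelim} collects general properties of locked states. Section~\ref{sec:one} treats one low-lying mode and its periodic regime. Section~\ref{sec:main} proves the classification, and Section~\ref{sec:count} bounds the number and range of the critical couplings. We close with consequences and open questions.

\section{Locked states and stability}
\label{sec:prelim}

\subsection{The potential}

In a rotating frame we have $\sum_i\omega_i=0$, and we assume $\omega\ne0$. It is convenient to use the {\it load} $\mu=1/\sigma$ and to allow $\mu=0$. Locked states are the solutions of
\begin{equation}
\sum_j w_{ij}\sin(\theta_i-\theta_j)=\mu\omega_i .
\label{lock}
\end{equation}
These equations sum to zero. We may therefore choose a root node $o$, set $\theta_o=0$ and drop its equation.

Equation~(\ref{model}) is $\dot\theta=-\sigma\nabla V$ on $\mathbb R^N$. The potential and its Hessian form are
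\[
V=-\mu\,\omega\cdot\theta-\sum_{i<j}w_{ij}\cos(\theta_i-\theta_j),
\qquad
Q(x)=\sum_{i<j}w_{ij}\cos(\theta_i-\theta_j)(x_i-x_j)^2 .
\]
We call a locked state {\it stable} if it is a local minimum of $V$, which requires $Q\ge0$. It is {\it linearly stable} if $Q(x)>0$ for every non-constant $x$.

If $\sigma\notin\Lambda$, the speed $|\dot\theta|$ has a positive minimum $m$ on the torus. Then $\dot V\le-m^2/\sigma$, so $\omega\cdot\theta(t)\ge m^2t-{\rm const}$. Thus in a gap {\it every} trajectory slips: its largest phase difference grows at least linearly in time.

\subsection{The shape of the locking set}
\label{sec:shape}

Consider the set of real $\mu$ for which Eq.~(\ref{lock}) is solvable. It is closed, because the torus is compact, and bounded, because $\omega\ne0$. It is symmetric about $0$, as one sees from $\theta\to-\theta$. It contains a neighbourhood of $0$, by the implicit function theorem at $\theta=0$, where $Q$ is the Laplacian form.

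In the $2N-1$ variables $\mu$ and $\cos\theta_i,\sin\theta_i$ ($i\ne o$), the solutions form a real variety defined by quadratic equations. By Milnor's theorem \cite{Mil64}, a variety in $\mathbb R^n$ defined by polynomials of degree at most $d$ has at most $d(2d-1)^{n-1}$ connected components. Projection to the $\mu$ axis cannot increase this number. Hence $\Lambda$ has the form (\ref{form}), with $2k-1\le2\cdot9^{N-1}$, that is,
\begin{equation}
k\le9^{N-1}.
\label{upper}
\end{equation}

\subsection{Scaling and gluing}
\label{sec:glue}

Dividing all frequencies by $s>0$ multiplies all locking loads by $s$.

Two networks, each with frequencies summing to zero, may be {\it glued} by identifying their roots and adding the two root frequencies. With $\theta_o=0$ the equations decouple and the Hessian is block diagonal. So the glued network has a locked state at a given load if and only if both parts do. The same holds for linearly stable states. Gluing unweighted graphs gives an unweighted graph.

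\subsection{Separation of scales}
\label{sec:scales}

Give each node a level $\ell_i\in\{0,1,2\}$, with $\ell_o=0$. From nominal weights $c_{ij}$ and nominal frequencies $a_i$, form the network
\[
w_{ij}=\epsilon^{\max(\ell_i,\ell_j)}c_{ij},\qquad \omega_i=\epsilon^{\ell_i}a_i\quad(i\ne o),
\]
with $\omega_o$ fixed by the zero sum. Divide the $i$th of Eqs.~(\ref{lock}) by $\epsilon^{\ell_i}$. The resulting equations are polynomial in $\epsilon$, and at $\epsilon=0$ they become the {\it limit equations}
\begin{equation}
\sum_{j:\,\ell_j\le\ell_i}c_{ij}\sin(\theta_i-\theta_j)=\mu a_i,\qquad i\ne o .
\label{limit}
\end{equation}
Their Jacobian is block triangular, with one symmetric diagonal block $H_\ell$ for each level. Moreover, for $i,j\ne o$,
\begin{equation}
\epsilon^{-(\ell_i+\ell_j)/2}\,\partial_i\partial_jV=(H_0\oplus H_1\oplus H_2)_{ij}+O(\epsilon^{1/2}),
\label{hess}
\end{equation}
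uniformly in $\theta$. Call a solution of Eq.~(\ref{limit}) {\it strict} if every $H_\ell$ is positive definite. The following hold for all sufficiently small $\epsilon>0$.
\begin{itemize}
\item[(a)] If Eq.~(\ref{limit}) has no solution at a given load, the network has no locked state at that load.
\item[(b)] If it has no solution with all $H_\ell$ positive semidefinite at a given load, the network has no stable locked state at that load.
\item[(c)] If it has a strict solution at every load in a compact set $C$, the network has a linearly stable locked state at every load in $C$.
\end{itemize}
If (a) or (b) failed along a sequence $\epsilon\to0$, a convergent subsequence of locked states would give an excluded solution, using Eq.~(\ref{hess}) for (b). For (c), the Jacobian at a strict solution is invertible. The implicit function theorem continues the solution to nearby $(\mu,\epsilon)$, and Eq.~(\ref{hess}) gives linear stability. Finitely many such neighbourhoods cover $C$.

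\section{One dynamical mode}
\label{sec:one}

\subsection{Probes and chains}

A {\it probe} is a node $u$ of positive level with no neighbour on its own level. If its nominal frequency is $a\ge0$, its limit equation is
\begin{equation}
|Z|\sin(\theta_u-\arg Z)=\mu a,\qquad Z=\sum_{j:\,\ell_j<\ell_u}c_{uj}e^{i\theta_j}.
\label{probe}
\end{equation}
This is solvable if and only if $|Z|\ge\mu a$. When $|Z|>\mu a$, one solution contributes the positive diagonal entry $(|Z|^2-\mu^2a^2)^{1/2}$ to $H_{\ell_u}$. Below, every node of positive level is a probe, so $H_1$ and $H_2$ are diagonal.

A {\it chain} is a path $o=v_0,v_1,\dots,v_L$ on level $0$ with unit weights. Its nominal frequencies are $1$ at $v_L$ and $0$ at $v_1,\dots,v_{L-1}$. Write
\[
\mu=\sin\beta,\qquad 0\le\beta<\pi/2 .
\]
The limit equations say that every step $\theta_{v_k}-\theta_{v_{k-1}}$ has sine $\mu$, so each step is $\beta$ or $\pi-\beta$. With the steps as coordinates, the chain's Hessian is diagonal and its entries are their cosines. It is positive definite when
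\begin{equation}
\theta_{v_k}=k\beta\quad\text{for all }k,
\label{dial}
\end{equation}
and otherwise has a negative eigenvalue.

\subsection{Periodic motion}

Take a network of $N-1$ nodes with a linearly stable state $\theta^*$ at coupling $\sigma$, and attach one probe on level $1$. The graph Laplacian then has one eigenvalue $\lambda_1=\frac{N}{N-1}\epsilon\sum_jc_{uj}+O(\epsilon^2)$, and all its other nonzero eigenvalues stay bounded away from zero. This is the one-mode situation of Ref.~\cite{Kal10}.

Measure all phases from the mean $\bar\theta$ of the old ones, and put $\psi=\theta_u-\bar\theta$. At $\epsilon=0$ the states $(\theta^*,\psi)$ form a circle of fixed points which attracts exponentially in the normal directions. By Fenichel's theorem \cite{Fen71}, a compact normally attracting invariant manifold persists under small smooth perturbations. So there is an attracting invariant circle, a graph over $\psi$ on which the old phases equal $\theta^*+O(\epsilon)$. Conservation of $\sum_i\theta_i$ gives $\dot\psi=\frac{N}{N-1}\dot\theta_u$. On the circle, therefore,
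\[
\dot\psi=\frac{N\epsilon}{N-1}\left[a-\sigma|Z|\sin(\psi-\arg Z)+O(\epsilon)\right],
\]
with $Z$ evaluated at $\theta^*$. If $|Z|<\mu a$, then $\dot\psi>0$ for small $\epsilon$. The circle is then an attracting periodic orbit, modulo common rotation, with period
\[
T=\frac{N-1}{N}\,\frac{2\pi\,[1+O(\epsilon)]}{\epsilon\sqrt{a^2-\sigma^2|Z|^2}} .
\]

\subsection{A ring}
\label{sec:ring}

Join one probe to both ends of a chain, with unit nominal weights. This gives a ring of $N=L+2$ nodes, and in the state (\ref{dial}) we have $|Z|=2|\cos(L\beta/2)|$. Fix finitely many loads in $(0,1)$ and take $\epsilon$ small. By (c), the ring has a linearly stable locked state at those loads where
\begin{equation}
2|\cos(L\beta/2)|>a\sin\beta .
\label{ring}
\end{equation}
Where the inequality is strictly reversed, it has no stable locked state, by (b), and it has an attracting periodic orbit.

For example, take $N=5$ and $a=1$. The ring locks stably at $\sigma=1/\sin(4\pi/9)$, slips periodically at the larger coupling $2/\sqrt3$, and locks stably again at $\sigma=2$. For general $N$ and $a=1$, Eq.~(\ref{ring}) fails at $L\beta=\pi,3\pi,\dots$ and holds at $L\beta=2\pi,4\pi,\dots$. One low-lying mode thus gives about $N/4$ periodic regimes separated by stable locking.

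\section{Prescribed critical couplings}
\label{sec:main}

The ring does not yet give a gap in $\Lambda$, since it may retain unstable locked states. We now remove those states, isolate a single narrow gap, eliminate the weights, and then assemble arbitrary gaps from narrow ones.

\subsection{Excluding unstable states}
\label{sec:guard}

For each link $v_{k-1}v_k$ of a chain, add a probe on level $1$ joined to its two ends, with unit nominal weights and $a=\sqrt2$. We call this probe a {\it guard}. If the step is $\beta$, the guard has $|Z|=2\cos(\beta/2)>\sqrt2\,\mu$. If the step is $\pi-\beta$ and $\mu>0$, it has
\[
|Z|=2\sin(\beta/2)=\frac{\mu}{\cos(\beta/2)}<\sqrt2\,\mu ,
\]
and its equation has no solution. Hence for $0<\mu<1$ {\it every} solution of the limit equations of a guarded chain obeys Eq.~(\ref{dial}). A strict solution exists for $0\le\mu<1$.

\subsection{A single narrow gap}
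\label{sec:notch}

Let $R\ge2$ and $0<\delta<1$. By an $(R,\delta)$-{\it notch} we mean a network that has no locked state at $\mu=1$, but has a linearly stable one at every $\mu\in[0,R]$ with $|\mu-1|\ge\delta$.

To build one, choose $\beta_0\in(0,\pi/2)$ with $\cos\beta_0$ rational and $R\mu_0<1$, where $\mu_0=\sin\beta_0$. Choose an integer $L>1/\sin^2(\beta_0/2)$ and put
\[
p(z)=(1-2z\cos\beta_0+z^2)(1+z)^{L-2}=\sum_{k=0}^Lp_kz^k .
\]
Multiplying by a power of $1+z$ is the classical device of P\'olya for making coefficients positive \cite{HLP52}. Here the first factor equals $(1+z)^2-4z\cos^2(\beta_0/2)$, so
\[
p_k=\binom Lk\left[1-\cos^2(\beta_0/2)\,\frac{4k(L-k)}{L(L-1)}\right]
\ge\binom Lk\left[1-\frac{L\cos^2(\beta_0/2)}{L-1}\right]>0 .
\]

Take a guarded chain of length $L$. Add one more probe on level $1$, joined to each $v_k$ with nominal weight $p_k$. In the state (\ref{dial}) it feels $Z=p(e^{i\beta})$, which on $[0,\pi/2]$ vanishes only at $\beta_0$. So $|Z|$ has a positive minimum on the compact set of loads
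\[
C=\{\mu\in[0,R\mu_0]:\ |\mu-\mu_0|\ge\delta\mu_0\}.
\]
Give the probe a nominal frequency $a>0$ below this minimum. Since $\mu<1$ on $C$, the limit equations have a strict solution throughout $C$. At $\mu_0$ they have no solution, because the guards force Eq.~(\ref{dial}) and hence $Z=0$.

Apply (a) and (c) with a small rational $\epsilon$, and multiply the frequencies by $\mu_0$. The result is an $(R,\delta)$-notch with rational weights. Multiplying all weights and frequencies by a common denominator leaves Eq.~(\ref{lock}) unchanged and makes the weights integers.

\subsection{Removing the weights}
\label{sec:blow}

Let $w_{ij},\omega_i$ be an $(R,\delta)$-notch with integer weights. Put $D=\max_i\sum_jw_{ij}$ and $\eta=1/(2R)$, and let $M>2D$ be an integer. We replace each node by a clique, as is done for dense networks of identical oscillators \cite{TSS20}. Large cliques bring many new unstable states, and we add further nodes to exclude them.

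Node $i$ becomes a {\it block} with three kinds of node:
\begin{itemize}
\item a clique of nodes $(i,k)$, $k\in\mathbb Z_M$, each with frequency $\omega_i-3\eta$;
\item $M$ guards with frequency $2\eta$, the $k$th joined to $(i,k)$ and $(i,k+1)$;
\item one hub with frequency $\eta M$, joined to the whole clique.
\end{itemize}
For $i<j$, join $(i,k)$ to $(j,k+1),\dots,(j,k+w_{ij})$. Cliques $i$ and $j$ are then linked by a $w_{ij}$-regular bipartite graph. The whole graph is simple, connected and unweighted, and the frequencies in block $i$ sum to $M\omega_i$.

\subsubsection{Stable states persist}

Let $\theta$ be a linearly stable state of the weighted network at a load $\mu\le R$, with Hessian form $Q_w$. Give phase $\theta_i$ to clique $i$, and phase $\theta_i+\arcsin(\eta\mu)$ to its guards and hub. The guard and hub equations hold. The two guards and the hub adjacent to a clique node contribute $-3\eta\mu$ to its equation, which therefore reduces to Eq.~(\ref{lock}) for node $i$. So this is a locked state.

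On the clique nodes write a perturbation as $x_{(i,k)}=\bar x_i+y_{(i,k)}$, with $\sum_ky_{(i,k)}=0$. The cross terms between $\bar x$ and $y$ in $Q$ vanish, because the bipartite graphs are regular. Links inside cliques contribute $M|y|^2$. Links between cliques contribute at least $MQ_w(\bar x)-2D|y|^2$. Thus
\[
Q(x)\ge MQ_w(\bar x)+(M-2D)|y|^2+\sqrt{1-\eta^2\mu^2}\;{\sum}'(x_\alpha-x_{\alpha'})^2 ,
\]
where the primed sum is over the links $\alpha\alpha'$ that meet a guard or hub. The right side is positive unless $x$ is constant, so the state is linearly stable.

\subsubsection{The gap persists}

Suppose that the unweighted graph has a locked state at $\mu=1$ for arbitrarily large $M$. Let $Z_i=\sum_ke^{i\theta_{(i,k)}}$ and $\psi_i=\arg Z_i$. The hub equation gives $|Z_i|\ge\eta M$. A clique node has at most $D+3$ neighbours outside its clique, so its equation gives
\[
|\sin(\theta_{(i,k)}-\psi_i)|\le\frac{|\omega_i|+3\eta+D+3}{\eta M}.
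\]
Each clique phase is therefore within $O(1/M)$ of $\psi_i$ or of $\psi_i+\pi$.

The guard equations give $|e^{i\theta_{(i,k)}}+e^{i\theta_{(i,k+1)}}|\ge2\eta$. For large $M$, consecutive nodes must then make the same choice, and so must the whole clique. By the definition of $\psi_i$, all its phases are $\psi_i+O(1/M)$.

Now sum the equations over block $i$. Internal links cancel, and division by $M$ leaves
\[
\sum_jw_{ij}\sin(\psi_i-\psi_j)=\omega_i+O(1/M).
\]
A limit point of $\psi$ as $M\to\infty$ is a locked state of the weighted notch at $\mu=1$, which is impossible. Hence {\it unweighted $(R,\delta)$-notches exist for every $R$ and $\delta$}.

\subsection{Assembling the gaps}

Let $\Lambda$ be any set of the form (\ref{form}). In terms of the load, the target is $[0,\mu_*]$, with $\mu_*=1/\sigma_1$, minus finitely many disjoint open intervals. A single link with frequencies $\pm1/\mu_*$ locks exactly when $\mu\le\mu_*$, and has a linearly stable state when $\mu<\mu_*$. This settles the case $k=1$. Otherwise we glue scaled notches to this link.

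Let $\mu_{\min}>0$ be the least endpoint of the omitted intervals, and take $R=2\mu_*/\mu_{\min}$. Put $\rho=(1+\delta)/(1-\delta)$, and take $\delta$ so small that $\rho^2\le\mu_+/\mu_-$ for every omitted interval $(\mu_-,\mu_+)$. Choose an unweighted $(R,\delta)$-notch, and let $U$ be the set of loads in $[0,R]$ at which it has no locked state. We have $1\in U\subset(1-\delta,1+\delta)$. By Sec.~\ref{sec:shape}, $U$ is a {\it finite} union of open intervals. Its infimum and supremum satisfy $\nu_-<1<\nu_+$ and $\nu_+/\nu_-\le\rho$.

Fix an omitted interval $(\mu_-,\mu_+)$, and consider scale factors
\[
s\in J=[\mu_-/\nu_-,\ \mu_+/\nu_+]\subset(\mu_-,\mu_+).
\]
Since $sR>\mu_*$, the notch with frequencies divided by $s$ removes from $[0,\mu_*]$ exactly the set $sU$. This set lies in $(\mu_-,\mu_+)$.

These sets also cover $(\mu_-,\mu_+)$. If $\mu_-<\mu\le\mu_+/\rho$, then $\mu/\nu\in J$ for $\nu\in U$ close to $\nu_-$. If $\rho\mu_-\le\mu<\mu_+$, then $\mu/\nu\in J$ for $\nu\in U$ close to $\nu_+$. The two cases are exhaustive by the choice of $\delta$.

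Finitely many of the sets suffice. Because $U$ has finitely many components, the two endpoints of $J$ give sets containing intervals $(\mu_-,\mu')$ and $(\mu'',\mu_+)$. What remains is compact, and so is covered by finitely many of the open sets $sU$.

Glue to the single link the corresponding scaled notches, for all the omitted intervals. By Sec.~\ref{sec:glue}, the resulting unweighted graph has locking set exactly $\Lambda$. It has a linearly stable state at every load $\mu<\mu_*$ outside the intervals $((1-\delta)\mu_-,(1+\delta)\mu_+)$, and $\delta$ can be as small as we wish. Together with Sec.~\ref{sec:shape}, this proves our main result.

\medskip\noindent
{\bf Theorem 1.} {\it A subset $\Lambda$ of $(0,\infty)$ is the locking set of a connected unweighted graph with non-identical frequencies if and only if it has the form (\ref{form}). Given any closed set contained in the interior of $\Lambda$, the graph and frequencies can be chosen so that a linearly stable locked state exists at every coupling in that set.}
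\medskip

Omitting Sec.~\ref{sec:blow} gives the same conclusion for planar weighted networks, since the weighted notch is planar and gluing preserves planarity.

\section{Number and range of critical couplings}
\label{sec:count}

\subsection{Exponentially many windows}

Attaching many small rings to a network gives it exponentially many stable states, as Taylor observed \cite{Tay12}. We turn such states into distinct windows.

On level $0$, attach $n\ge1$ five-node rings to the root, with unit weights and zero frequencies. In a solution of the limit equations, the five steps around a ring have the same sine. Each is thus $\alpha$ or $\pi-\alpha$ for some $\alpha$. If $j$ steps are of the second kind, then $(5-2j)\alpha+j\pi\equiv0\pmod{2\pi}$. Since $5-2j\ne0$, there are finitely many solutions, and they do not depend on $\mu$. The three with equal steps $0$ or $\pm2\pi/5$ are strict. This gives $3^n$ strict states in all.

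Let $b_k$ be a neighbour of the root in the $k$th ring. On level $1$ add a probe $h$ of zero frequency, joined to the root with nominal weight $c_0$ and to each $b_k$ with nominal weight $c_k>0$, where $c_0>\sum_{k\ge1}c_k$. It feels
\[
Z=c_0+\sum_{k=1}^nc_ke^{i\theta_{b_k}},\qquad {\rm Re}\,Z>0 .
\]
So $\theta_h$ is $\arg Z$ or $\arg Z+\pi$. In every solution it belongs to a finite set $X$ that does not depend on $\mu$.

For generic $c_0,\dots,c_n$, the $3^n$ strict states give distinct values of $\arg Z$. Indeed, for two different states ${\rm Im}(Z\overline{Z'})$ is a polynomial in the weights whose coefficient of $c_0c_k$ is $\sin\theta_{b_k}-\sin\theta'_{b_k}$, and this is nonzero for some $k$. By the symmetry $\theta\to-\theta$, exactly $(3^n-1)/2$ of these values lie in $(-\pi/2,0)$.

Next attach to the root a guarded chain of length $4$. Consider loads $\mu=\cos\gamma$ with $0<\gamma<\pi/4$. Then $\beta=\pi/2-\gamma$, and every solution has $\theta_{v_4}\equiv-4\gamma$. Finally add two probes on level $2$, with unit nominal weights and $a=2(1-\kappa)$. Join one to $h$ and $o$, and the other to $h$ and $v_4$.

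At $\kappa=0$, Eq.~(\ref{probe}) for these two probes requires $\theta_h$ to be within circular distance $2\gamma$ of both $0$ and $-4\gamma$. Since $4\gamma<\pi$, this means
\begin{equation}
\theta_h\equiv-2\gamma .
\label{match}
\end{equation}
The strict states satisfy Eq.~(\ref{match}) at $(3^n-1)/2$ distinct loads in $(1/\sqrt2,1)$. At each of them both probes have $|Z|=2\mu$, so the limit equations have a strict solution for every $\kappa\in(0,1)$.

Because $X$ is finite, we can choose a load between each consecutive pair of these, and one below the least, with $0<\gamma<\pi/4$ and $-2\gamma\notin X$ modulo $2\pi$. At these separating loads the limit equations have no solution for $\kappa=0$. By compactness they have none for small $\kappa>0$.

Fix such a $\kappa$, and apply (a) and (c) at these finitely many loads. Counting the window at strong coupling, we obtain at least $(3^n+1)/2$ windows. The network has $4n+12$ nodes, and adding pendant nodes of zero frequency changes nothing. With Eq.~(\ref{upper}), this gives the following.

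\medskip\noindent
{\bf Theorem 2.} {\it For $N\ge16$, the largest number $W(N)$ of windows of a weighted network with $N$ nodes satisfies}
\[
\tfrac12\,3^{\lfloor N/4\rfloor-3}\le W(N)\le9^{N-1}.
\]
{\it The lower bound holds even if we count only windows that contain a linearly stable state.}

\subsection{From the first critical coupling to the last}

For a nonempty proper subset $S$ of the nodes, let $\omega(S)=\sum_{i\in S}\omega_i$ and $w(\partial S)=\sum_{i\in S,\,j\notin S}w_{ij}$. Define
\[
\sigma_{\rm cut}=\max_S\frac{\omega(S)}{w(\partial S)} .
\]
Summing Eq.~(\ref{lock}) over $S$ gives the familiar necessary condition $\sigma\ge\sigma_{\rm cut}$ (see, for example, Ref.~\cite{MTW17}).

Conversely, suppose that $\sigma>\sigma_{\rm cut}/\sin(\pi/N)$. Let $P$ be the set of $\theta\in\mathbb R^N$ with zero mean whose entries, in increasing order, have consecutive spacings at most $\pi/N$. This set is compact, so $V$ has a minimiser on it.

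Suppose that some spacing of the minimiser equals $\pi/N$, and let $S$ be the set of nodes above it. For $i\in S$ and $j\notin S$ we have $\pi/N\le\theta_i-\theta_j\le\pi-\pi/N$. Therefore
\[
\sum_{i\in S}\partial_iV\ge w(\partial S)\left[\sin(\pi/N)-\mu\sigma_{\rm cut}\right]>0 .
\]
Lowering the phases in $S$ slightly and restoring the zero mean then decreases $V$ within $P$, a contradiction. So all spacings are below $\pi/N$. The minimiser is a local minimum of $V$, and hence a stable locked state.

The ring of Sec.~\ref{sec:ring} shows that the factor is sharp when $L=N-2$ is a positive multiple of $4$. Take $\pi/N<\beta_1<\pi/L$. Then $\pi/2-\beta_1<L\beta_1/2<\pi/2$, so $0<\cos(L\beta_1/2)<\sin\beta_1$. Choose $a<2$ so close to $2$ that Eq.~(\ref{ring}) is strictly reversed at $\beta_1$. As $\beta\to\pi/2$ the left side of Eq.~(\ref{ring}) tends to $2$, so the inequality holds for every $\beta_2$ close enough to $\pi/2$.

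For small $\epsilon$, the ring thus has a linearly stable state at $\sigma=1/\sin\beta_2$ and no stable state at $\sigma=1/\sin\beta_1$. The ratio of these couplings can be made arbitrarily close to $1/\sin(\pi/N)$.

\medskip\noindent
{\bf Theorem 3.} {\it If a weighted network with $N$ nodes has a locked state at coupling $\sigma$, it has a stable locked state at every coupling above $\sigma/\sin(\pi/N)$. In particular, $\sigma_{2k-1}/\sigma_1\le1/\sin(\pi/N)$. For $N=6,10,14,\dots$ the factor in the first statement cannot be reduced, even if the state at $\sigma$ is assumed linearly stable.}
\medskip

If the chain in this ring is guarded, so that $N=2L+2$, then by (a) there is no locked state of any kind at $1/\sin\beta_1$. The ratio $\sigma_{2k-1}/\sigma_1$ can then exceed any number below $1/\sin[\pi/(L+2)]\sim N/(2\pi)$. So the second statement is sharp in its order of growth.

\section{Discussion}

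The intermediate regime suggested by the truncated equations of Ref.~\cite{Kal10} exists in the full model. There can be any finite number of such regimes, and on unweighted graphs their boundaries can be placed at any prescribed couplings. Since the Jacobian of Eq.~(\ref{model}) is symmetric, the oscillations do not come from complex exponents at a locked state. They are phase slips, which set in when locking is lost.

Counting low-lying Laplacian modes does not bound the number of transitions. The ring of Sec.~\ref{sec:ring} has only one such mode. Its many transitions come from the higher modes, which are static but whose phases depend on the coupling.

Equation~(\ref{lock}) also describes lossless power flow at fixed voltage magnitudes, with $\mu\omega_i$ the injected powers. Theorem 1 shows that the set of feasible injections need not be star-shaped about the origin. Reducing all injections in proportion can remove every operating point, even when the lines are identical. A bisection in the coupling or load can therefore return the wrong threshold. The existence of a gap is robust, because both linear stability and the absence of locked states survive small changes in the weights and frequencies.

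Our constructions have limitations. The unweighted graphs of Theorem 1 are large, and we have not estimated their size. The lower bounds in Theorems 2 and 3 use weights of very different magnitudes, and we do not know whether unweighted graphs can have exponentially many windows. We have shown that all trajectories slip in every gap, but have identified an attractor only in the one-mode case. It also remains to characterise the graphs which, like trees and complete graphs, have a single critical coupling for every choice of frequencies.

\end{document}
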